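\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Aut}{Aut}
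\renewcommand{\epsilon}{\varepsilon}
\newcommand{\pair}[1]{\left\langle #1 \right\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\boldit}[1]{\textit{\textbf{#1}}}

\title{Expansion of the surgery graphs of unicellular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Surgery cuts two edges of a unicellular map and reconnects them so that the complement is still a disk. We show that the resulting surgery graphs are expanders: once an isolated hyperelliptic vertex is discarded, their spectral gap is bounded below independently of the genus $g\ge30$ and of the degree partition. When the degrees are bounded, as they are for unicellular collections, the spectral gap and the Cheeger constant have order exactly $g$. We also show that the diameter has order $g$. The proof expresses the correlations between the edges of a random unicellular map in an exterior algebra. This yields a Poincar\'e inequality for one-face gluings with arbitrary degrees, which may be useful elsewhere.
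\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented surface $\Sigma_g$ of genus $g$. A \boldit{unicellular map} is a graph embedded in $\Sigma_g$ with complement a disk, taken up to orientation-preserving homeomorphism. Its \boldit{degree partition} $d$ lists the degrees of its vertices. In this introduction all degrees are at least $3$, so the number $n$ of edges lies between $2g$ and $6g-3$. The $4$-valent maps, with partition $d_4=(4,\dots,4)$, come from the \emph{unicellular collections} of curves.

Sane \cite{San19,San20} introduced an operation called \emph{surgery}, which reconnects two edges without changing $d$ or the number of faces (see Section~\ref{section:background}). The maps with partition $d$ are the vertices of the \boldit{combinatorial surgery graph} $\K_{d,g}$. He proved that this graph is connected, with diameter $O(g^2)$, for $3$-valent and for $4$-valent maps. Starting from this, Salter and Sane \cite{SS23} classified unicellular collections on $\Sigma_g$ up to isotopy and surgery. These theorems say which maps can be reached by surgery. Here we determine how efficiently surgery explores the superexponentially many maps of genus $g$, and we do so for every $d$.

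There is one obstruction. Gluing opposite sides of a polygon gives the \boldit{hyperelliptic map}, which has $d=(4g)$ or $d=(2g+1,2g+1)$ and admits no surgery between distinct edges. Let $\K^\circ_{d,g}$ be $\K_{d,g}$ with this vertex removed if it occurs. As usual for a quotient graph, we count surgeries with multiplicity, and a random map $G$ is drawn with probability proportional to $1/|\Aut(G)|$. The \boldit{spectral gap} and the \boldit{Cheeger constant} of $\K^\circ_{d,g}$ are
\[
\lambda(d)=\inf_f\frac{\frac12\,\E\sum_{G\to G'}(f(G)-f(G'))^2}{\Var f},\qquad
h(d)=\min_{0<\PP(B)\le 1/2}\E\big[\#\{G\to G'\notin B\}\ \big|\ G\in B\big],
\]
where $G\to G'$ runs over the pairs of edges of $G$ that admit a surgery. These quantities are not divided by the valence, and $\lambda\le2h$. Our main result is the following.

\begin{maintheorem}\label{theorem:main}
There is an absolute constant $c>0$ such that $\lambda(d)\ge c$ for every $g\ge30$ and every degree partition $d$ of genus $g$. If all degrees are at most $\Delta$, then
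\[
c_\Delta\, g\ \le\ \lambda(d)\ \le\ 2h(d)\ \le\ Cg,
\]
where $c_\Delta>0$ depends only on $\Delta$ and $C$ is absolute. In particular, the spectral gap and the Cheeger constant of $\K_{d_4,g}$ have order $g$.
\end{maintheorem}

The first bound is also of the right order, since $h(d)\le2$ for $d=(4g)$.

\begin{maintheorem}\label{theorem:diameter}
For $g\ge30$ the graph $\K^\circ_{d,g}$ is connected, and its diameter lies between $cg$ and $Cg$ for absolute constants $c,C>0$.
\end{maintheorem}

The \emph{surgery walk} picks two edges at random and, if they admit a surgery, performs it with probability $1/2$. Its spectral gap is $\lambda(d)/n(n-1)$.

\begin{maincor}\label{cor:walk}
For maps of bounded degree, the surgery walk has relaxation time of order $g$ and mixing time $O(g^2\log g)$. Any function that changes by at most $1$ under a surgery has variance $O(g)$.
\end{maincor}

The closest earlier work on mixing is that of Gross and \v Sarkovi\'c \cite{GS26}. They study swaps of two chords in a gluing of a $2n$-gon that preserve the genus, with no constraint on the degrees. They prove connectivity apart from the hyperelliptic gluing, a diameter bound $O(n+g^2)$, which they conjecture is sharp, and a spectral gap of at least $C_g\,n^{-1488g+616}$. When $n=2g$ their graph is the labelled surgery graph for $d=(4g)$, to which our proofs apply directly. In that case the spectral gap of their chain therefore has order exactly $n^{-2}$ on its nontrivial component. The diameter has order $n$, so their conjecture fails for $n=2g$. Our results concern the graph of all maps; for expansion inside a single random map, see \cite{Lou21}.

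The proof of Theorem~\ref{theorem:main} passes through a statement that needs no hypothesis on the degrees. Let $\cE_k$ be the Dirichlet form of the chain that removes $k$ random edges and reglues them uniformly, subject to there being one face.

\para{Theorem~\ref{theorem:poly}} \textit{There are absolute constants $k_0$ and $C_0$ such that $\Var f\le n^{C_0}\cE_{k_0}(f)$ for every function $f$ on the one-face gluings of any given set of vertices with $2n\ge 2k_0$ half-edges.}\\

We prove this by revealing one edge at a time. This is the martingale method \cite{LY98}, in the local-to-global form of \cite{AL20,ALO20}; for its use on the ordinary switch chain, see \cite{Rob26}. It requires a bound on the correlations between edges, and we obtain one by writing their probabilities as squared norms in an exterior algebra. Anari \cite{Ana26} has used a related skew-determinantal structure to sample Eulerian tours.

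For a typical map, the correlation bound is accurate enough to give the optimal exponent. A spectral gap must account for the other maps as well. We show that they are rare, and we use an entropy inequality of Bristiel and Caputo \cite{BC24} to show that rare sets are left quickly. The remaining task is to replace each regluing by surgeries, which is delicate for maps that admit few of them.

All our results concern the finite graph $\K_{d,g}$. We do not address the question from \cite{SS23} about the components of the topological surgery graph for general $d$.

\para{Outline} Section~\ref{section:background} describes maps and surgery in terms of permutations. Section~\ref{section:connect} proves Theorem~\ref{theorem:diameter}. In Section~\ref{section:correlation} we bound the correlations between edges, and in Section~\ref{section:rare} we show that rare sets expand. Section~\ref{section:gap} combines these results to prove Theorem~\ref{theorem:main}.

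\section{Background on unicellular maps and surgery}\label{section:background}

Let $H$ be a set of $2n$ \emph{half-edges}, and let $\sigma$ be a permutation of $H$. Its cycles are the \emph{vertices}, and for now they may have any length. We write $v(\sigma)$ for the number of vertices, $L(\sigma)$ for the number of \emph{leaves} (fixed points), and $M(\sigma)$ for the number of half-edges at vertices of degree at least $3$. An \emph{edge} is a two-element subset of $H$. We view a perfect matching $\alpha$ both as a set of edges and as an involution $a\mapsto\bar a$, and we put
\[
\Omega(\sigma)=\{\alpha:\ \sigma\alpha\text{ is a single cycle}\},\qquad g(\sigma)=\tfrac12\big(n+1-v(\sigma)\big).
\]
The orbits of the centralizer of $\sigma$ on $\Omega(\sigma)$ are the unicellular maps with the degrees of $\sigma$, and the stabilizers are their automorphism groups. Means, variances and norms on $\Omega(\sigma)$ refer to the uniform probability measure.

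The cycle $\sigma\alpha$, written as a cyclic word, is the \boldit{coding} of $\alpha$. The letter that follows $\bar a$ is $\sigma a$. Each edge is a \emph{chord} of this word and splits the other letters into two \emph{sides}. The curves dual to the edges span the homology of the surface, so $2g(\sigma)$ is the rank mod $2$ of the matrix recording which chords cross. We call $\alpha$ \emph{hyperelliptic} if every two chords cross.

The following formula is a form of those in \cite{WL72,GS98}. We rederive it in Section~\ref{section:correlation}.

\begin{theorem}[Walsh--Lehman]\label{theorem:WL}
Let $\cA(\sigma)$ be the family of subsets of $H$ of size $n+1$ that meet every vertex in an odd number of half-edges. Then
\[
|\Omega(\sigma)|=(n-1)!\,2^{v(\sigma)-n-1}\,|\cA(\sigma)|.
\]
In particular, $\Omega(\sigma)$ is nonempty if and only if $g(\sigma)$ is a nonnegative integer.
\end{theorem}

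\para{Pinning edges} Let $P$ be a set of fewer than $n$ disjoint edges, and let $\alpha_P$ be the corresponding involution. We say that $P$ \emph{closes a face} if $\sigma\alpha_P$ has a cycle inside $\bigcup P$. Otherwise, let $\sigma/P$ be the first-return map of $\sigma\alpha_P$ to the remaining half-edges. The word visited between $a$ and $(\sigma/P)a$ is the \emph{string} $w(a)$, and the strings partition $\bigcup P$.

The elements of $\Omega(\sigma)$ that contain $P$ correspond bijectively to the elements of $\Omega(\sigma/P)$. To pass between codings, erase the letters of $P$, or insert $w(a)$ after each $\bar a$. Pinning one edge merges two vertices or splits one, so it lowers the genus by $0$ or $1$.

For $\alpha\in\Omega(\sigma)$ and $S\subset\alpha$, put $\sigma_S=\sigma/(\alpha\setminus S)$. The \boldit{link} $\Omega(\alpha,S)$ is the set of elements of $\Omega(\sigma)$ that contain $\alpha\setminus S$. We identify it with $\Omega(\sigma_S)$.

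\para{Surgery} Suppose that $|S|=2$. If the two chords cross, the link is a single point. If they do not, it has two points, with codings
\begin{equation}\label{eq:surgery}
w_1\,x\,w_2\,\bar x\,w_3\,y\,w_4\,\bar y\qquad\text{and}\qquad w_3\,y\,w_2\,\bar x\,w_1\,x\,w_4\,\bar y .
\end{equation}
The second has the edges $\{x,\bar y\}$ and $\{y,\bar x\}$ in place of $\{x,\bar x\}$ and $\{y,\bar y\}$. This exchange is the \boldit{surgery} of \cite{San19}. It makes $\Omega(\sigma)$ into a simple graph, the \emph{labelled surgery graph}, and $\K_{d,g}$ is its quotient by the centralizer of $\sigma$.

For a uniform $\alpha$ and a uniform $k$-element subset $S\subset\alpha$, set
\[
\cE_k(f)=\E\big[\Var_{\Omega(\alpha,S)}f\big].
\]
This is the Dirichlet form of the reversible chain that resamples $\alpha$ in $\Omega(\alpha,S)$. We write $\cE_k^\Lambda$ for the same form computed in a link $\Lambda$. The average of $\cE_k^{\Lambda}$ over the random link with $m\ge k$ edges is $\cE_k$. Finally,
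\begin{equation}\label{eq:E2}
\cE_2(f)=\frac{1}{n(n-1)|\Omega(\sigma)|}\sum_{\{\alpha,\beta\}\text{ adjacent}}(f(\alpha)-f(\beta))^2 .
\end{equation}
The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Connectivity and diameter}\label{section:connect}

A leaf can be used to rearrange all the other edges.

\begin{lemma}\label{lemma:leaf}
If $a$ is a leaf of $\sigma$, then any two elements of $\Omega(\sigma)$ are joined by at most $4n$ surgeries, each involving the edge that contains $a$.
\end{lemma}

\begin{proof}
Let $n\ge2$. Read the coding starting from $a$, so that it ends with $b=\bar a$. Every other edge has an \emph{early} letter $y$ and a \emph{late} letter $\bar y$. Surgery with this edge produces $\{a,y\}$ and $\{b,\bar y\}$.

Thus at most one surgery matches $a$ with any one of $n$ different half-edges, out of $2n-1$. Given $\alpha$ and $\alpha'$, we may therefore arrange that $a$ has the same partner $b$ in both. The letter $\sigma b$ is then early in both. Their two sets of $n-1$ late letters lie in a common set of size $2n-3$, so they share a letter $b'$. One more surgery on each produces the common edge $\{b,b'\}$. Pin this edge and use induction on $n$.
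\end{proof}

\begin{definition}
An element of $\Omega(\sigma)$ is \boldit{mobile} if two crossing chords lie on one side of a third. Equivalently, the relation ``equal or not crossing'' on its chords is not transitive.
\end{definition}

\begin{proposition}\label{prop:mobile}
If $g=g(\sigma)\ge30$, then any two mobile elements of $\Omega(\sigma)$ are joined by at most $Cn\log(n/g)$ surgeries.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:leaf} we may assume that $\sigma$ has no leaf. A \boldit{bud} is a subset $P$ of an element of $\Omega(\sigma)$ such that $\sigma/P$ has a leaf. By the same lemma, the elements containing a given bud are within distance $4n$ of each other.

A \emph{standard bud} of a permutation $\tau$ is one of the following:
\begin{enumerate}
\item an edge $\{b,\tau^2b\}$ at a vertex of degree at least $4$, which makes $\tau b$ a leaf;
\item two edges $\{b_1,b_1'\},\{b_2,b_2'\}$ joining distinct vertices $(b_0b_1b_2)$ and $(b'_0b'_1b'_2)$, which make $b_0$ and $b_0'$ leaves.
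\end{enumerate}
A standard bud closes no face and lowers the genus by one. If $g(\tau)\ge1$ then a standard bud exists, since $\sum_v(\deg v-2)=4g(\tau)-2$.

\para{Step 1: Shrinking a bud} A mobile element contains a bud $P$ with $g(\sigma/P)\ge1$, namely the complement of the three chords in the definition. Let $a$ be a leaf of $\tau=\sigma/P$. If an edge of $P$ misses $w(a)$, remove it from $P$. If an edge has both ends in $w(a)$, keep only the edges that meet the part of $w(a)$ strictly between those ends. Each operation gives a smaller bud and does not lower $g(\sigma/P)$. So we may assume that every edge of $P$ has exactly one end in $w(a)$. The other strings then have total length $|P|$.

Pin a standard bud $Q$ of $\tau$. In case (1) the new leaf has string $w(\tau b)\,(\tau^2b)\,w(b)$, and we choose $b$ by averaging over its vertex. In case (2) the new leaves have strings
\[
w(b_0)\,b_1\,w(b_1')\,b_2'\,w(b_2)\qquad\text{and}\qquad w(b_0')\,b_1'\,w(b_1)\,b_2\,w(b_2'),
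\]
and we choose the shorter. In both cases we obtain a leaf whose string has at most $2+|P|/2$ letters. The edges meeting this string form a bud $P'\subset P\cup Q$. By Theorem~\ref{theorem:WL} and Lemma~\ref{lemma:leaf}, at most $4n$ surgeries lead to an element that contains $P\cup Q$.

If $|P|\ge5$, some edge of $P$ lies outside $P'$. It crosses the edge containing $a$, which also lies outside $P'$. Hence $g(\sigma/P')\ge1$, and we can repeat the process. Each round at least halves $|P|-4$. After $O(\log(n/g))$ rounds we reach an element containing a bud with at most $g/6$ edges.

\para{Step 2: Joining two small buds} Let $P_1,P_2$ be buds with at most $g/6$ edges each. At most $10g/3$ half-edges have the form $\sigma^ib$ with $|i|\le2$ and $b$ in an edge of $P_1\cup P_2$. Since $M(\sigma)\ge4g-2$, at least four half-edges at vertices of degree at least $3$ are not of this form. So $\sigma$ has a standard bud $Q$ whose half-edges, and their images under $\sigma$, avoid $P_1$ and $P_2$. Each $P_i\cup Q$ closes no face and leaves nonnegative genus, so it lies in an element of $\Omega(\sigma)$. Passing from $P_1$ to $Q$ to $P_2$ takes at most $12n$ surgeries.
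\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:diameter}]
Let all degrees be at least $3$, and suppose that $\alpha$ is not mobile. Its chords then fall into classes, and two chords cross exactly when their classes differ. There are at least two classes, since the genus is positive. The chords of one class are all crossed by a common chord, so they are nested. If a class had two chords, take two consecutive ones and write the coding as in \eqref{eq:surgery}. Every chord of another class runs from $w_2$ to $w_4$. So $w_1$ and $w_3$ are empty, and $(x\,y)$ is a vertex of degree $2$, which is impossible.

Thus every non-hyperelliptic element is mobile. As $n\le6g$, Proposition~\ref{prop:mobile} gives the upper bound, already in the labelled graph.

For the lower bound, $|\Omega(\sigma)|\ge(n-1)!\,4^{-g}$, while the centralizer of $\sigma$ has order at most $C^n\lfloor 2n/3\rfloor!$. So for large $n$ there are at least $n^{n/4}$ maps, and each has fewer than $n^2$ neighbors.
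\end{proof}

\section{Correlations between edges}\label{section:correlation}

In this section $\sigma$ is an arbitrary permutation.

\para{The exterior algebra} Give $\bigwedge\R^H$ the inner product for which the monomials are orthonormal. Let $\partial_a^*$ denote exterior multiplication by $a$, with adjoint $\partial_a$. For a word $w$ with distinct letters, let $O(w)$ and $E(w)$ be the sums of the wedge products of its subwords of odd and of even length. Then $O(w)$ is invariant under cyclic rotation of $w$. Define, up to sign,
\[
\Phi_\sigma=\bigwedge_{v}O(v),
\]
where $v$ runs over the vertices. Let $\Psi_\sigma$ be the component of $\Phi_\sigma$ of degree $n+1$, and put
\[
z(\sigma)=2^{v(\sigma)}\|\Psi_\sigma\|^2=2^{v(\sigma)}|\cA(\sigma)|.
\]

For $e=\{a,b\}$, let $\Pi_e$ be the orthogonal projection onto $(a-b)\wedge\bigwedge\R^{H\setminus e}$. Let $s_a$ act on a monomial by $-1$ if it contains $a$, and by $+1$ otherwise. Then
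\begin{equation}\label{eq:Pi}
\Pi_e=\tfrac14(1-s_as_b)-\tfrac12K_e,\qquad K_e=\partial_a^*\partial_b+\partial_b^*\partial_a .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem:WL}]
Write $O,E$ for $O(w),E(w)$ and $O',E'$ for $O(w'),E(w')$. The terms containing exactly one of $a,b$ are $aEO'-bOE'$ in $O(aw)O(bw')$. In $O(awbw')$ they are $a(EE'+OO')+b(EE'-OO')$. Therefore
\[
\Pi_e\,O(aw)O(bw')=\tfrac12(a-b)\,O(ww'),\qquad \Pi_e\,O(awbw')=(a-b)\,O(w)O(w').
\]
The right-hand sides display the vertices of $\sigma/e$, and they vanish when $e$ closes a face. Taking $z(\sigma/e)=0$ in that case, we obtain
\begin{equation}\label{eq:contract}
2^{v(\sigma)}\|\Pi_e\Psi_\sigma\|^2=z(\sigma/e).
\end{equation}
Iterating gives the same identity for $\Pi_e\Pi_{e'}$ when $e$ and $e'$ are disjoint.

For each vertex, $(\sum_{a\in v}a)\wedge O(v)=0$, so $\sum_a\partial_a^*\Psi_\sigma=0$. The anticommutation relations give $\sum_eK_e\Psi_\sigma=(2n-(n+1))\Psi_\sigma$. In degree $n+1$ we also have $\sum_e\frac12(1-s_as_b)=n^2-1$. Hence $\sum_e\Pi_e\Psi_\sigma=\binom n2\Psi_\sigma$, and so $\sum_ez(\sigma/e)=\binom n2z(\sigma)$. On the other hand, $\sum_e|\Omega(\sigma/e)|=n|\Omega(\sigma)|$. Induction from $n=1$ gives $|\Omega(\sigma)|=(n-1)!\,2^{-n-1}z(\sigma)$.

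The last assertion holds because $\sum_v\lfloor(\deg v-1)/2\rfloor\ge2g(\sigma)-1$.
\end{proof}

Assume from now on that $\Omega(\sigma)\neq\emptyset$ and $n\ge3$, and write $g,L,M$ for the invariants of $\sigma$. For an operator $W$, put $\pair{W}=(\Psi_\sigma,W\Psi_\sigma)/\|\Psi_\sigma\|^2$ and
\[
V(W)=\min_{\kappa\in\R}\|(W-\kappa)\Psi_\sigma\|^2/\|\Psi_\sigma\|^2 .
\]
By \eqref{eq:contract}, for disjoint $e$ and $e'$,
\begin{equation}\label{eq:marginals}
p_e:=\PP(e\in\alpha)=\frac{2\pair{\Pi_e}}{n-1},\qquad \PP(e,e'\in\alpha)=\frac{4\pair{\Pi_e\Pi_{e'}}}{(n-1)(n-2)}.
\end{equation}
Given real weights $u=(u_e)$, put $F_u(\alpha)=\sum_{e\in\alpha}u_e$ and $U=\sum_eu_e\Pi_e$.

\begin{lemma}\label{lemma:reduction}
$\displaystyle\Var F_u\le\frac n{n-2}\sum_ep_eu_e^2+\frac{4\,V(U)}{(n-1)(n-2)}$.
\end{lemma}

\begin{proof}
Put $U_a=\sum_{e\ni a}u_e\Pi_e$. Then
\[
\sum_{e\cap e'=\emptyset}u_eu_{e'}\pair{\Pi_e\Pi_{e'}}=\pair{U^2}-\sum_a\pair{U_a^2}+\sum_eu_e^2\pair{\Pi_e}.
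\]
Moreover $\sum_a\pair{U_a^2}\ge\sum_a\pair{U_a}^2\ge\frac2n\pair U^2$. Expand $\E F_u^2$ using \eqref{eq:marginals}. The terms in $\pair U^2$ contribute $4\pair U^2/n(n-1)$, which is at most $(\E F_u)^2$.
\end{proof}

\para{Random odd sets} The operators $s_a$ can be regarded as functions of a uniform set $A\in\cA(\sigma)$. For $x>0$, let $\PP_x$ be the measure with weights $x^{|A|}$ on the sets of any size that meet each vertex oddly. Under $\PP_x$ the $s_a$ are independent signs of mean $t=(1-x)/(1+x)$, conditioned to have product $-1$ at each vertex.

The polynomial $\sum_i\binom{D}{2i+1}y^i$ has the roots $-\tan^2(\pi i/D)$ for $1\le i<D/2$. So at a vertex $v$ of degree $D$, the number $(|A\cap v|-1)/2$ is a sum of independent Bernoulli variables with parameters $x^2/(x^2+\tan^2(\pi i/D))$. Let $j$ be the sum of these variables over all vertices. Conditioning on $j=g$ gives the uniform measure on $\cA(\sigma)$. Note that
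\begin{equation}\label{eq:mean}
\E_1j=g+(L-2)/4 .
\end{equation}

We use two standard facts about sums of independent Bernoulli variables (see \cite{Pit97}). The first is that their laws are log-concave. It follows that, given the sum, the summands are pairwise negatively correlated and their means increase with the sum. The second is the local limit theorem: for a sum of variance $\varsigma^2$, the point probabilities differ from the matching normal density by $O(\varsigma^{-2})$.

\begin{lemma}\label{lemma:odd}
With absolute constants:
\begin{enumerate}
\item $\Var(\sum_a\eta_as_a)\le C|\eta|^2$ for all $\eta\in\R^H$, when $A$ is uniform in $\cA(\sigma)$;
\item $|\Omega(\sigma)|\ge(2n-1)!!\,\exp(-C(L+n^{2/3}))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given the Bernoulli variables, the sets $A\cap v$ are independent and uniform with prescribed sizes. So the conditional variance is at most $C|\eta|^2$. The conditional mean is an affine function of the Bernoulli variables. Each variable at $v$ has coefficient $-4$ times the average of $\eta$ over $v$, so the squares of the coefficients sum to at most $C|\eta|^2$. Given $j=g$, the covariance matrix of these variables has zero row sums and nonpositive off-diagonal entries. Its norm is therefore at most $1/2$.

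(2) By Theorem~\ref{theorem:WL},
\[
|\Omega(\sigma)|=(n-1)!\,2^{n-1}\PP_1(j=g)\ge(2n-1)!!\,\PP_1(j=g)/2n .
\]
Put $\mu=\E_1j$. Since $\mu\ge g-1/2$, some $j^*\ge g$ has $\PP_1(j=j^*)\ge1/2n^2$. Hoeffding's inequality and \eqref{eq:mean} give $j^*-g\le C(L+n^{2/3})$. We are done if $j^*=g$. Otherwise we use
\[
\PP_1(j=0)=\prod_v2^{1-\deg v}\deg v\ge2^{-4\mu}
\]
and $\mu\le j^*+L/4$. Log-concavity between $0$ and $j^*$ gives $\PP_1(j=g)\ge2^{-4(j^*-g)-L}/2n^2$.
\end{proof}

\begin{proposition}\label{prop:correlation}
\leavevmode
\begin{enumerate}
\item For each $\theta>0$ there are $\theta',C>0$ with the following property. If $n\ge C$, $M\ge\theta n$ and $L\le\theta'n$, then for all $u$,
\[
\Var F_u\le\big(1+C(n^{-1/2}+L/n)\big)\sum_ep_eu_e^2 .
\]
\item There are absolute constants $c,C$ with the following property. For every $\sigma$ with $n\ge C$ there is $X\subset H$ with $|X|\ge cn$ such that $\Var F_u\le C\sum_ep_eu_e^2$ whenever $u$ is supported on edges that meet $X$.
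\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $u_e=0$ whenever $p_e=0$. We also regard $u$ as a symmetric matrix with zero diagonal, and we write $|u|$ for its Hilbert--Schmidt norm. We first prove (1) in two steps.

\para{Step 1: Lower bounds on $p_e$} A vertex of degree $D\ge3$ has at least $cD$ indices $i$ with $\pi/6\le\pi i/D\le\pi/3$. Hence $\Var_xj$ has order $n$ for $1/2\le x\le2$. The derivative of $\E_xj$ with respect to $\log x$ is $2\Var_xj$. So if $\theta'$ is small, \eqref{eq:mean} provides an $x$ with $\E_xj=g$ and $|t|\le C(L+1)/n\le1/4$. Fix this $x$. Then $\PP_x(j=g)$ has order $n^{-1/2}$, and
\[
z(\sigma)=x^{-n-1}(1+x)^{2n}\,\PP_x(j=g)\prod_v(1-t^{\deg v}).
\]
At a vertex of degree $D$ we have
\begin{equation}\label{eq:spinmean}
\mu_a:=\E_xs_a=\frac{t-t^{D-1}}{1-t^D},\qquad |\mu_a-t|\le C|t|^{D-1}.
\end{equation}
Pinning an edge $e$ that closes no face alters at most two vertices. By \eqref{eq:spinmean}, it changes $\E_x|A|$ by $O(1)$. The local limit theorem for $\sigma/e$, with the same $x$, now gives $\pair{\Pi_e}=z(\sigma/e)/z(\sigma)\ge c$. Thus $|u|^2\le Cn\sum p_eu_e^2$. By Lemma~\ref{lemma:reduction}, it remains to show that
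\begin{equation}\label{eq:Vsharp}
V(U)\le C(\sqrt n+L)|u|^2 .
\end{equation}

\para{Step 2: Proof of \eqref{eq:Vsharp}} Write $s=\mu+\tilde s$, and note that $|\mu|^2\le C(L+1)$. By \eqref{eq:Pi}, the operator $U$ is a linear combination of a constant, of $\mu^Tus$, and of
\[
W=\tilde s^Tu\tilde s+4\sum_eu_eK_e .
\]
Lemma~\ref{lemma:odd}.1 gives $V(\mu^Tus)\le C(L+1)|u|^2$.

Let $\Phi^x$ be the unit vector obtained from $\Phi_\sigma$ by multiplying each degree $i$ by $x^{i/2}$ and normalizing. It is a product over the vertices. Since $W$ preserves degrees and $\PP_x(j=g)\ge cn^{-1/2}$, we have $V(W)\le C\sqrt n\,\min_\kappa\|(W-\kappa)\Phi^x\|^2$. We show that this minimum is at most $C|u|^2$, splitting $u$ into blocks $u_{vv'}$ indexed by pairs of vertices. We use repeatedly that the parity condition at one vertex has probability at least $1/3$. Imposing it therefore multiplies a variance by at most $3$.

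Consider first the pairs $v\ne v'$. The functions $\tilde s_v^Tu_{vv'}\tilde s_{v'}$ are orthogonal under $\PP_x$ for different unordered pairs, and their second moments are at most $9|u_{vv'}|^2$. The vector $\sum_{a\in v,b\in v'}u_{ab}\partial_a^*\partial_b\Phi^x$ has even degree at exactly the vertices $v$ and $v'$. So these vectors are also orthogonal for different unordered pairs. Each has norm at most $|u_{vv'}|$, because exterior and interior multiplication by $\eta$ have norm $|\eta|$.

Now list the half-edges of one vertex $v$ in order, and put $s_I=\prod_{a\in I}s_a$ for an interval $I$. For $a<b$ in $v$,
\[
K_{\{a,b\}}\Phi^x=\tfrac12\big(s_{(a,b)}-s_{[a,b]}\big)\Phi^x .
\]
So the block $u_{vv}$ acts on $\Phi^x$ as a function of the signs at $v$. These functions are independent for different $v$, and it suffices to bound each variance by $C|u_{vv}|^2$ for independent signs of mean $t$.

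For $\tilde s_v^Tu_{vv}\tilde s_v$ this bound holds because $\sum_{a\in v}(\mu_a-t)^2\le C$. For the remaining terms, the covariance of $s_I$ and $s_{I'}$ vanishes if $I\cap I'=\emptyset$, and it is at most $2|t|^{|I\triangle I'|}$ in absolute value otherwise. The covariance matrix thus has bounded absolute row sums. This proves \eqref{eq:Vsharp}, and hence (1).

\para{Step 3: Proof of (2)} For every $\sigma$ we have $V(U)\le Cn|u|^2$. Indeed, the eigenvalues of $\sum u_eK_e$ are subset sums of the eigenvalues of $u$, so its norm is at most $\sqrt{2n}\,|u|$. Also, if $s'$ is an independent copy of $s$, then by Lemma~\ref{lemma:odd}.1,
\[
\Var(s^Tus)=\tfrac12\E\big((s+s')^Tu(s-s')\big)^2\le4n\,\E|u(s-s')|^2\le Cn|u|^2 .
\]
So it suffices to find $X$ such that $\pair{\Pi_e}$ is either $0$ or at least $c$ for every $e$ that meets $X$. If $a$ and $b$ lie at different vertices, then $\pair{K_e}=0$ by parity, so $\pair{\Pi_e}=\frac12\PP(s_a\ne s_b)$. Take $\theta=1/2$ in (1), with $\theta'\le1/2$.

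If $M\ge n/2$ and $L\le\theta'n$, then $X=H$ works by Step 1.

If $L>\theta'n$, let $X$ be the set of leaves. Let $b$ be a half-edge that is not a leaf. We have $\PP_1(b\notin A)=1/2$, and $\PP_1(j<g)\le1/4$ for large $n$ by \eqref{eq:mean}. Since $\PP_1(b\notin A\mid j)$ decreases with $j$, we get $\PP_1(b\notin A\mid j=g)\ge1/4$. So the values of $\pair{\Pi_e}$ are $0$ or at least $1/8$.

In the remaining case at least $n$ half-edges lie at vertices of degree $2$. Let $X$ be this set. The values of $\pair{\Pi_e}$ are then $0$ and $1/4$.
\end{proof}

\para{Revealing an edge} Suppose that $\Var F_u\le\eta\sum p_eu_e^2$ whenever $u$ is supported on the edges that meet $X$. Let $f$ have mean zero, and take $u_e=\E[f\mid e\in\alpha]$ on those edges. Then $\sum p_eu_e^2=\E[fF_u]$, so the Cauchy--Schwarz inequality gives $\sum p_eu_e^2\le\eta\Var f$. Now choose $a\in X$ uniformly and reveal the edge $e\in\alpha$ that contains it. The law of total variance gives
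\begin{equation}\label{eq:reveal}
\Big(1-\frac{2\eta}{|X|}\Big)\Var f\le\E\big[\Var(f\mid e\in\alpha)\big].
\end{equation}

\begin{theorem}\label{theorem:poly}
There are absolute constants $k_0$ and $C_0$ such that $\Var f\le n^{C_0}\cE_{k_0}(f)$ for every $\sigma$ with $n\ge k_0$ and every function $f$ on $\Omega(\sigma)$.
\end{theorem}

\begin{proof}
Apply \eqref{eq:reveal} and Proposition~\ref{prop:correlation}.2 to $\sigma$, then to $\sigma/e$, and so on, until $k_0$ edges remain. The total loss is $\prod_{k_0<m\le n}(1-C/m)^{-1}\le n^C$. We are left with $\E[\Var_{\Omega(\alpha,S)}f]$, where $\alpha$ is uniform and $S$ is some random $k_0$-element subset of $\alpha$. This is at most $\binom n{k_0}\cE_{k_0}(f)$.
\end{proof}

\section{Expansion of rare sets}\label{section:rare}

From now on all vertices of $\sigma$ have degree at least $3$, and $\Omega=\Omega(\sigma)$ is nonempty. Fix $0<\epsilon\le10^{-5}$ and put
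\[
\delta=\epsilon/200,\qquad \gamma=1/(3C_0+400),\qquad r=\lfloor n^\gamma\rfloor .
\]
Constants may depend on $\epsilon$, and $n$ is large in terms of $\epsilon$.

\para{Colorings} Let $\tau$ be a permutation of a set of $2m\le2n$ half-edges, and let $\chi$ color this set with $r$ colors. A perfect matching $\alpha$ is \boldit{adapted} to $\chi$ if $\chi(\tau\alpha a)\ne\chi(a)$ for at most $n^{4/5}$ half-edges $a$. For a uniform $a$, let $\mathsf H_i$ be the entropy of the first $i$ entries of $(\chi(a),\chi(\tau a),\chi(\tau^2a))$. Put
\[
J(\chi)=\mathsf H_1+\mathsf H_2-\mathsf H_3 .
\]
This is the mutual information between the last entry and the first two. It bounds the mutual information between any two of the entries.

The next lemma is where the lower bound on the degrees matters most.

\begin{lemma}\label{lemma:count}
Suppose that $N_0$ half-edges lie at vertices of $\tau$ of degree at most $2$. The proportion of all perfect matchings that are adapted to some $\chi$ with $J(\chi)\ge y$ is at most
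\[
\exp\big(-my/3+N_0\log r+n^{5/6}\big).
\]
\end{lemma}

\begin{proof}
Fix the law of the triple, for which there are at most $(2n+1)^{r^3}$ choices, and let $\chi$ be a uniform coloring with this law. The triples $\{a,\tau a,\tau^2a\}$ cover each vertex of degree at least $3$ three times. By Shearer's inequality and the concavity of entropy, the number of these colorings is at most $\exp(\frac{2m}3\mathsf H_3+N_0\log r)$.

Now fix $\chi$. Give $a$ the type $(\chi(a),\chi(\tau a))$, and let $N_{ii'}$ be the number of half-edges of type $(i,i')$. In an adapted matching, all but at most $n^{4/5}$ edges join a type $(i,i')$ to the type $(i',i)$. Choose the exceptional edges first. The number of adapted matchings is then at most
\[
(2n)^{2n^{4/5}}\prod_{i,i'}\sqrt{N_{ii'}!}\ \le\ (2n+1)^{2n^{4/5}+r^2+1}\,(2m-1)!!\;e^{-m\mathsf H_2},
\]
by the usual entropy bound for multinomial coefficients. Finally, $\mathsf H_3-\mathsf H_2\le\mathsf H_2-\mathsf H_1$, and this gives $\frac23\mathsf H_3-\mathsf H_2\le-J/3$.
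\end{proof}

For each $\alpha\in\Omega$, cut the coding into $r$ \emph{arcs} whose lengths differ by at most one. Let $\chi_\alpha$ be the resulting coloring, and put $J(\alpha)=J(\chi_\alpha)$. Write $b^-$ for the letter before $b$, and call $b$ a \boldit{break} if the partners of $b^-$ and $b$ have different colors. With at most $2r$ exceptions, putting $b=\sigma a$,
\begin{equation}\label{eq:triple}
\big(\chi_\alpha(a),\chi_\alpha(\sigma a),\chi_\alpha(\sigma^2a)\big)=\big(\chi_\alpha(\overline{b^-}),\chi_\alpha(b),\chi_\alpha(\bar b)\big),
\qquad \chi_\alpha(\sigma a)=\chi_\alpha(\bar a).
\end{equation}

\begin{definition}
An element $\alpha\in\Omega$ is \boldit{typical} if $J(\alpha)\le r^{-1/4}$. It is \boldit{rigid} if it has at most $\delta n$ breaks, and \boldit{flexible} otherwise. A link $\Omega(\alpha,S)$ is \boldit{thick} if $|S|\ge\epsilon n$ and $\sigma_S$ differs from $\sigma$ on at most $|S|/100$ half-edges of $S$.
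\end{definition}

Put $R=\lfloor n^{3/4}\rfloor$. Let $\cB$ be the set of elements within $R$ surgeries of an element that is not typical. Let $\cR$ be the set of elements within $R$ surgeries of a rigid element. A surgery changes $\sigma\alpha$ at four points, so every element within $R$ surgeries of $\alpha$ is adapted to $\chi_\alpha$.

\begin{lemma}\label{lemma:rare}
We have $|\cB|\le\exp(-nr^{-1/4}/4)\,(2n-1)!!$. If $\Lambda$ is a thick link with $m$ edges, then $|\cR\cap\Lambda|\le m^{-\gamma m/20}(2m-1)!!$.
\end{lemma}

\begin{proof}
The first bound is immediate from Lemma~\ref{lemma:count}. For the second, let $\Lambda=\Omega(\tau)$. Each $\beta\in\cR\cap\Lambda$ is adapted to a coloring $\chi$ whose classes have at most $3n/r$ elements. By \eqref{eq:triple}, this coloring satisfies $\chi(a)=\chi(\sigma^2a)$ with at most $2\delta n$ exceptions.

Restrict $\chi$ to the half-edges of $\tau$. Erasing letters creates no new changes of color, so $\beta$ remains adapted. Thickness gives $\chi(a)=\chi(\tau^2a)$ with at most $3m/100$ exceptions. Since $\mathsf H_1\ge\log r-C$, Fano's inequality gives $J\ge\frac12\log r$. Every vertex of $\tau$ of degree at most $2$ contains a point where $\tau\ne\sigma$, so $N_0\le m/50$. Now apply Lemma~\ref{lemma:count}.
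\end{proof}

To pass from rarity to expansion we use two results. The first is Cheeger's inequality \cite{LS88}. Suppose that a reversible chain with Dirichlet form $\cE$, started from its stationary law conditioned on any nonempty $B\subset B_0$, leaves $B$ in one step with probability at least $\phi$. Then $\|f\|^2\le2\phi^{-2}\cE(f)$ for every $f$ supported in $B_0$. The second result is the following.

\begin{theorem}[Bristiel--Caputo \cite{BC24}]\label{theorem:BC}
Let $F\ge0$ be a function of a uniform permutation of $N$ points, and let $2\le k\le N$. Write $\Ent_I$ for the entropy functional conditional on the values of the permutation outside $I$. For a uniform $k$-element set $I$,
\[
\E[\Ent_IF]\ge\frac{\log k!}{\log N!}\Ent F .
\]
\end{theorem}

\begin{proposition}\label{prop:smallsets}
There is a constant $k_1$ such that the following hold.
\begin{enumerate}
\item If $f$ is supported in $\cR$ and $\Lambda$ is a thick link, then $\E_\Lambda f^2\le C\cE^\Lambda_{k_1}(f)$.
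\item If $f$ is supported in $\cB$, then $\|f\|^2\le Cr^{3C_0+12}\cE_{k_0}(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ be a nonempty subset of a link with $m$ edges, possibly $\Omega$ itself, and put $D=\log((2m-1)!!/|B|)$. Take $\alpha$ uniform in $B$, and let $S$ be a uniform set of $k$ of its $m$ edges. Put
\[
Y=\log\big(|\Omega(\alpha,S)|/|B\cap\Omega(\alpha,S)|\big)\in[0,k^2].
\]
The chain with Dirichlet form $\cE_k$ leaves $B$ with probability $\E[1-e^{-Y}]\ge\E Y/(1+k^2)$.

A permutation $\pi$ of $2m$ points defines the matching with edges $\{\pi(2i-1),\pi(2i)\}$. Apply Theorem~\ref{theorem:BC} to the indicator that this matching lies in $B$. Enlarge $I$ at random to a union of $k$ pairs $\{2i-1,2i\}$, which can only increase $\E[\Ent_IF]$. We obtain
\[
\E\log\frac{(2k-1)!!}{|B\cap\Omega(\alpha,S)|}\ge\frac{\log k!}{\log(2m)!}\,D .
\]
Together with Lemma~\ref{lemma:odd}.2, this gives
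\begin{equation}\label{eq:gain}
\E Y\ge\frac{\log k!}{\log(2m)!}\,D-C\big(\E L(\sigma_S)+k^{2/3}\big).
\end{equation}

(1) For $B\subset\cR\cap\Lambda$, Lemma~\ref{lemma:rare} shows that the right side of \eqref{eq:gain} is at least $\frac{\gamma}{80}\log k!-Ck$. This exceeds $1$ for a suitable constant $k=k_1$. Now apply Cheeger's inequality.

(2) Let $B\subset\cB$, $m=n$ and $k=r^3$. Then $D/n\ge r^{-1/4}/4$, and the first term in \eqref{eq:gain} is at least $ckD/n$. By Lemma~\ref{lemma:count}, $\PP(J(\alpha)\ge y)\le\exp(D+n^{5/6}-ny/3)$. Hence $\E J(\alpha)\le CD/n$.

Let $q(\alpha)$ be the proportion of half-edges $a$ with $\chi_\alpha(a)=\chi_\alpha(\sigma a)$. Apply the variational formula for mutual information to $\frac12\log r$ times the indicator of this event. It gives
\[
\tfrac12q(\alpha)\log r\le J(\alpha)+2r^{-1/2}.
\]
A leaf of $\sigma_S$ corresponds to a side of a chord of $S$ that contains no letter of $S$. By \eqref{eq:triple}, the proportion of chords having a side with fewer than $n/r^2$ letters is at most $q(\alpha)+C/r$. Any other chord, given that it lies in $S$, yields a leaf with probability at most $2e^{-cr}$. Therefore
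\[
\E L(\sigma_S)+k^{2/3}\le Ck\Big(\frac D{n\log r}+r^{-1/2}\Big)=o(kD/n).
\]
So $\E Y\ge1$, and Cheeger's inequality gives $\|f\|^2\le Ck^4\cE_k(f)$. Theorem~\ref{theorem:poly}, applied in each link with $k$ edges, gives $\cE_k\le k^{C_0}\cE_{k_0}$.
\end{proof}

\section{The spectral gap}\label{section:gap}

We keep the notation of Section~\ref{section:rare}, and we treat typical, flexible and rigid elements in turn.

Suppose that $\alpha$ is typical, and let $b$ be a uniform letter. By Pinsker's inequality and \eqref{eq:triple},
\begin{equation}\label{eq:uniform}
\big(\chi_\alpha(b),\chi_\alpha(\bar b)\big)\ \text{ and }\ \big(\chi_\alpha(\overline{b^-}),\chi_\alpha(\bar b)\big)\ \text{ are each within }Cr^{-1/8}\text{ of uniform}
\end{equation}
in total variation.

\begin{proposition}\label{prop:typical}
If $f$ is supported on typical elements, then $\Var f\le Cn\,\cE_{k_0}(f)$.
\end{proposition}

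\begin{proof}
Call a permutation of $2m$ half-edges \emph{regular} if $m>m_0$, $M\ge\theta m$ and $L\le m^{1-\gamma/9}$. Here $\theta$ is a small constant chosen below, and $m_0\ge 2k_0$ is large in terms of $\theta$. Reveal the edges of a uniform $\alpha$ in a uniform order, and let $S_m$ be the set of the last $m$ edges. Let $m^*$ be the largest $m$ for which $\sigma_{S_m}$ is not regular. It is a stopping time.

While $m>m^*$, Proposition~\ref{prop:correlation}.1 allows us to apply \eqref{eq:reveal} with $X$ the set of all remaining half-edges and $\eta=1+Cm^{-\gamma/9}$. The product of the losses is at most $Cn$. At time $m^*$ we apply Theorem~\ref{theorem:poly}. This gives
\[
\Var f\le Cn\,\E\big[(m^*)^{C_0}\Var_{\Omega(\alpha,S_{k_0})}f\big].
\]
The variance on the right vanishes unless the link contains a typical element. The conditional law of $m^*$ given $(\alpha,S_{k_0})$ depends only on this link. So it suffices to prove the following.

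\para{Claim} \emph{Given a typical $\alpha$ and any $S_{k_0}$, the probability that $\sigma_{S_m}$ is not regular is at most $Ce^{-c\sqrt m}$.}

\medskip
Let $m>m_0$. The set $S_m$ consists of $S_{k_0}$ and $m-k_0$ uniformly sampled chords. Replacing one sampled chord changes $L$ and $M$ by a bounded amount. By Azuma's inequality it is enough to show that $\E L\le Cm^{1-\gamma/8}$ and $\E M\ge2\theta m$.

By \eqref{eq:uniform}, the proportion of chords having a side with fewer than $nm^{-1/2}$ letters is at most $C(m^{-1/2}+r^{-1/8})\le Cm^{-\gamma/8}$. Any other sampled chord yields a leaf with probability at most $2e^{-c\sqrt m}$. This bounds $\E L$.

For $\E M$, group the arcs into ten consecutive \emph{sectors} of nearly equal size. Label each letter by the sector of its partner. By \eqref{eq:uniform}, at least $89\%$ of the pairs of adjacent letters have different labels. Cut the coding into windows of $\ell=\lceil2n/m\rceil\ge2$ letters. In at least $m/4$ windows, at least half of the adjacent pairs have different labels. In such a window, at least $\ell/10$ letters carry the most common label, and at least $\ell/8$ letters do not. So with probability at least an absolute constant, the window contains two letters of $S_m$ with different labels. It then contains two such letters $b,b'$ that are consecutive in the coding of $S_m$.

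If $b'$ lies at a vertex of $\sigma_{S_m}$ of degree at most $2$, then $\bar b',\bar b$ are consecutive as well. They lie in different sectors, so this happens for at most ten pairs. Thus $\E M\ge cm-10$ with $c$ absolute, and we take $\theta=c/4$.
\end{proof}

We next replace regluings by surgeries. The link $\Omega(\alpha,S)$ need not be connected, so we use a few additional edges.

\begin{lemma}\label{lemma:simulate}
Fix a constant $k$. The links that contain a typical element contribute at most $C\cE_2(f)$ to $\cE_k(f)$. The links that contain a flexible element contribute at most $Cr^{366}\cE_2(f)$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Omega(\alpha,S)$ with $|S|=k$. Call $T\subset\alpha\setminus S$ a \emph{helper} if $\Lambda$ lies in one component of the surgery graph $\Lambda'=\Omega(\alpha,S\cup T)$. If $|T|$ is bounded then so is $|\Lambda'|$, and hence $\Var_\Lambda f\le C\cE_2^{\Lambda'}(f)$.

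Suppose that for each link in some family there is an $i\le122$ such that a proportion at least $\rho$ of the $i$-element sets $T$ are helpers. Average the last inequality over $T$ and then over $(\alpha,S)$, and sum over $i$. This shows that the family contributes at most $C\rho^{-1}\cE_2(f)$. It remains to find helpers.

Suppose that a chord lies within one gap between consecutive letters of $S$. Adding it to $S$ creates a leaf, so it is a helper by Lemma~\ref{lemma:leaf}. Some gap has at least $n/k-1$ letters. If $\alpha$ is typical, then by \eqref{eq:uniform} this gap contains $cn$ chords. This proves the first statement.

Now let $\alpha$ be flexible. Cut the arcs at the letters of $S$, discarding those letters, to obtain at most $2r$ \emph{pieces}. Each piece remains a consecutive block in the coding of every element of $\Lambda$. By the pigeonhole principle there are pieces $I,Y,Z$ with $Y\ne Z$, and at least $cn/r^3$ breaks $b$, such that
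\[
b^-,b\in I,\qquad \overline{b^-}\in Y,\qquad \bar b\in Z .
\]
If $I$ equals $Y$ or $Z$, we get $cn/r^3$ helpers of size one, as above.

Otherwise choose any $122$ of these breaks, say $b_1<\dots<b_{122}$ along $I$. For $1\le i\le61$, let $y_i$ be the chord containing $b_{2i-1}^-$ and let $z_i$ be the chord containing $b_{2i}$. Their ends in $I$ occur in the order $y_1,z_1,y_2,z_2,\dots$. Let $T$ be the set of these chords.

Consider any element of $\Lambda$. Depending on the cyclic order of $I,Y,Z$, the chords $y_i$ and $z_{i'}$ cross exactly when $i\le i'$, or exactly when $i>i'$. In the first case, consecutive chords in the list $y_2,z_1,y_3,z_2$ do not cross, but the first and the last do. In the second case the same holds for $z_1,y_1,z_2,y_2$. So every element of $\Lambda$ is mobile in $\Omega(\sigma_{S\cup T})$. The crossing matrix has rank at least $60$, so $g(\sigma_{S\cup T})\ge30$. By Proposition~\ref{prop:mobile}, $T$ is a helper. Different choices of breaks give different sets $T$, so we may take $\rho=cr^{-366}$.
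\end{proof}

Rigid elements may have too few helpers. For these we work with a single leaf. Given $\alpha\in\Omega$ and $a\in H$, let $S_a$ be the set of chords with no end in the side running from $\bar a$ to $a$. Then $a$ is a leaf of $\sigma_{S_a}$, and this side is its string. So for fixed $a$, the links $\Omega(\alpha,S_a)$ partition $\Omega$. Let $\nu(\alpha)$ be the number of $a$ for which $\Omega(\alpha,S_a)$ is thick.

\begin{lemma}\label{lemma:hardy}
If $f$ is supported in $\cR$, then $\E[\nu f^2]\le Cn\,\cE_2(f)$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Omega(\alpha,S_a)$ be thick. Proposition~\ref{prop:smallsets}.1 gives $\E_\Lambda f^2\le C\cE^\Lambda_{k_1}(f)$. Enlarge each set of $k_1$ edges to a set consisting of the edge containing $a$ and $k_1$ uniform other edges. By Lemma~\ref{lemma:leaf}, the enlarged link is connected by surgeries that involve the edge containing $a$. It has bounded size, so averaging as in Lemma~\ref{lemma:simulate} gives
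\[
\sum_{\beta\in\Lambda}f(\beta)^2\le\frac Cn\sum(f(\beta)-f(\beta'))^2 .
\]
The last sum is over the surgeries in $\Lambda$ that involve the edge containing $a$. Now sum over $a$ and $\Lambda$. Each surgery occurs at most four times, and \eqref{eq:E2} gives the result.
\end{proof}

Call $\alpha$ \boldit{diametral} if every side of every chord has more than $(1-2\epsilon)n$ letters.

\begin{lemma}\label{lemma:rigid}
\leavevmode
\begin{enumerate}
\item If $\alpha$ is rigid and not diametral, then $\nu(\alpha)\ge1$.
\item Each diametral $\alpha$ that is not hyperelliptic can be assigned a neighbor $\beta(\alpha)$ so that every $\beta\in\Omega$ is used at most $2\nu(\beta)$ times.
\item If all degrees are less than $1/(3\epsilon)$, then no element is diametral.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of half-edges on which $\sigma_S$ differs from $\sigma$ is at most the number of maximal runs of letters outside $S$.

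(1) Choose $a$ so that the side from $\bar a$ to $a$ has at most $(1-2\epsilon)n$ letters. Then $|S_a|\ge2\epsilon n$. Whether a letter $b$ belongs to a chord of $S_a$ is determined by the colors of $b$ and $\bar b$, unless one of these is the color of $a$ or of $\bar a$. So there are at most $\delta n+r+Cn/r\le\epsilon n/100$ runs, and the link is thick.

(2) Call a chord \emph{short} if it has a side with at most $n/1000$ letters. Such a side gives a thick link, so $\nu(\beta)$ is at least the number of short chords of $\beta$.

Choose two non-crossing chords of $\alpha$ that minimize $|w_1|+|w_3|$ in \eqref{eq:surgery}, and let $\beta(\alpha)$ be the result of surgery on them. We have $|w_1|+|w_3|<4\epsilon n$. This sum is positive, because there is no vertex of degree $2$. No chord has both ends in $w_1$ or both ends in $w_3$, since $\alpha$ is diametral. By minimality, no chord joins $w_1$ to $w_3$.

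In $\alpha$, every letter is within $2\epsilon n$ of the antipode of its partner. So the partner of a letter of $w_1$ lies in $w_2$ or $w_4$, within $8\epsilon n$ of $\bar x$. The surgery moves $w_1$ to the position following $w_2\bar x$. Hence all letters of $w_1$ belong to short chords of $\beta(\alpha)$. By symmetry, so do all letters of $w_3$. The two new chords are not short.

Thus one of $w_1,w_3$ is a nonempty maximal run of letters of short chords of $\beta(\alpha)$, and it is flanked by letters of the two new chords. So $\alpha$ is determined by $\beta(\alpha)$ together with one end of a short chord.

(3) Number the letters of a diametral $\alpha$ by $\Z/2n\Z$ in the order of the coding. Write $\alpha(i)=i+n+\xi(i)$ with $|\xi(i)|<2\epsilon n$. Then $\xi(\alpha(i))=-\xi(i)$ and $\sigma(i)=i+n+\xi(i)+1$. The sum of $\xi+1$ over any vertex is a multiple of $n$, and the sum over all vertices is $2n$. Hence some vertex has degree at least $n/(2\epsilon n+1)\ge1/(3\epsilon)$.
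\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We prove the lower bounds for the labelled graph with its hyperelliptic elements removed. They pass to the quotient, since functions on maps are the functions invariant under the centralizer of $\sigma$. This labelled graph is connected for $g\ge30$, by the proof of Theorem~\ref{theorem:diameter}, so we may assume that $n$ is large. Take $\epsilon=10^{-5}$ for the first assertion, and $\epsilon=\min(10^{-5},1/(4\Delta))$ for the second.

\para{Step 1: Localization} Let $f$ have mean zero and vanish on the hyperelliptic elements. Let $D_1$ be the distance in the surgery graph to the rigid elements, and let $D_2$ be the distance to the elements that are not typical. Put $\rho_i=\max(0,1-D_i/R)$, and write $f=f_1+f_2+f_3$ with
\[
f_1=\rho_1f,\qquad f_2=(1-\rho_1)\rho_2f,\qquad f_3=(1-\rho_1)(1-\rho_2)f .
\]
Each multiplier changes by at most $2/R$ under a surgery. Therefore
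\[
\cE_2(f_i)\le C\mathsf E,\qquad\text{where}\quad \mathsf E=\cE_2(f)+R^{-2}\|f\|^2 .
\]

\para{Step 2: The three pieces} The function $f_3$ is supported on typical elements. Proposition~\ref{prop:typical} and Lemma~\ref{lemma:simulate} give $\Var f_3\le Cn\mathsf E$.

The function $f_2$ is supported on flexible elements of $\cB$. Proposition~\ref{prop:smallsets}.2 and Lemma~\ref{lemma:simulate} give $\|f_2\|^2\le Cr^{3C_0+378}\mathsf E\le Cn\mathsf E$.

The function $f_1$ is supported in $\cR$, and it agrees with $f$ on rigid elements. Apply Proposition~\ref{prop:smallsets}.1 to the thick link $\Omega$. In $\cE_{k_1}(f_1)$, treat the links that contain a flexible element by Lemma~\ref{lemma:simulate}. In the other links, bound the variance by the second moment. This gives
\[
\|f_1\|^2\le Cn\mathsf E+C\,\E[f^2\mathbf 1_{\mathrm{rigid}}].
\]
By Lemmas~\ref{lemma:hardy} and~\ref{lemma:rigid}.1, the rigid elements that are not diametral contribute at most $Cn\mathsf E$ to the last term. If $\alpha$ is rigid, diametral and not hyperelliptic, then $\rho_1(\beta(\alpha))\ge1/2$, and so
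\[
f(\alpha)^2\le2\big(f(\alpha)-f(\beta(\alpha))\big)^2+8f_1(\beta(\alpha))^2 .
\]
By \eqref{eq:E2} and Lemmas~\ref{lemma:hardy} and~\ref{lemma:rigid}.2, these elements contribute at most $Cn^2\cE_2(f)+Cn\mathsf E$.

Adding up, we find that
\[
\|f\|^2\le3\sum_i\Var f_i\le Cn\,\cE_2(f)+CnR^{-2}\|f\|^2+Cn^2\cE_2(f),
\]
and the last term is absent if there are no diametral elements. Since $nR^{-2}\to0$, the middle term can be absorbed. By \eqref{eq:E2} we obtain $\lambda(d)\ge c$ in general. By Lemma~\ref{lemma:rigid}.3 we obtain $\lambda(d)\ge c_\Delta n$ when the degrees are at most $\Delta$.

\para{Step 3: Upper bounds} The permutation $\sigma$ has $O(n)$ standard buds with one edge and $O(n^2)$ with two. By \eqref{eq:marginals}, the expected number of these contained in $\alpha$ is bounded. So for some absolute constant $i$, the set $B$ of elements containing $i$ disjoint standard buds has probability at most $1/3$. It is invariant under the centralizer of $\sigma$.

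For large $g$ the set $B$ is nonempty, since the buds can be chosen one after another as in Step 2 of the proof of Proposition~\ref{prop:mobile}. It contains no hyperelliptic element, and the hyperelliptic elements have negligible probability. A surgery that leaves $B$ must involve one of at most $2i$ specified edges. Hence $h(d)\le2in$.

Finally, let $n=2g$ and consider the coding
\[
x_1x_2x_3x_4\cdots x_n\ \bar x_3\bar x_1\bar x_2\bar x_4\cdots\bar x_n .
\]
Its crossing matrix is nonsingular mod $2$ when $n=4$. Adding two chords that cross all the others, and each other, preserves nonsingularity. So this map has one vertex. Only two of its pairs of chords do not cross, and therefore $h(d)\le2$ for $d=(4g)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:walk}]
The surgery walk has Dirichlet form $\cE_2$ and nonnegative spectrum. Its relaxation time is $n(n-1)/\lambda(d)$, which has order $g$. Its mixing time is at most a constant times the relaxation time multiplied by $\log|\Omega|=O(g\log g)$. A function that changes by at most $1$ under a surgery has $\cE_2(f)\le1/4$, which gives the bound on its variance.
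\end{proof}

\end{document}
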